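\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{example}[theorem]{\sc Example}
\numberwithin{equation}{section}

\newcommand{\fix}{\operatorname{fix}}
\newcommand{\orb}{\operatorname{orb}}
\newcommand{\Ind}{\operatorname{Ind}}

\title[Commuting probability]{The commuting probability of a finite soluble group and of its Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k(G)$ be the number of conjugacy classes of a finite group $G$, so that $k(G)/|G|$ is the commuting probability of $G$. Pyber asked whether $k(G)\le k(P_1)\cdots k(P_s)$, where $P_1,\dots,P_s$ are Sylow subgroups of $G$, one for each prime. Kazarin and Sangroniz asked whether $k(G)\le k(A)k(B)$ whenever $G=AB$ for subgroups $A$ and $B$ of coprime orders.

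We answer the first question affirmatively for all soluble groups, and the second for all $\pi(A)$-separable groups. In both cases equality holds only for direct products. The results come from a general inequality for numbers of orbits, which also applies to commuting tuples and to conjugacy classes of nilpotent subgroups.
\end{abstract}

\maketitle

\section{Introduction}

For subsets $X$ and $Y$ of a finite group $G$, let $\Pr(X,Y)$ be the proportion of the pairs $(x,y)\in X\times Y$ with $xy=yx$. The commuting probability $\Pr(G)=\Pr(G,G)$ equals $k(G)/|G|$, where $k(G)$ is the number of conjugacy classes of $G$. A group for which this ratio is large must be close to nilpotent. This goes back to P.~M.~Neumann \cite{neumann}, and Guralnick and Robinson \cite{gr} showed that
\begin{equation}\label{eq:gr}
\Pr(G)\le |G:F(G)|^{-1/2},
\end{equation}
where $F(G)$ is the Fitting subgroup. More recently, Detomi, Lucchini, Morigi and Shumyatsky \cite{dlms} and Detomi, Senise and Shumyatsky \cite{dss} have reached conclusions of the same kind from probabilities that involve only Sylow subgroups.

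Here we compare $\Pr(G)$ with the commuting probabilities of the Sylow subgroups of $G$. Write $\pi(G)=\{p_1,\dots,p_s\}$ for the set of prime divisors of $|G|$, and let $P_i$ be a Sylow $p_i$-subgroup. Pyber \cite[Problem 14.74]{kourovka} asked whether
\begin{equation}\label{eq:pyber}
k(G)\le k(P_1)\cdots k(P_s).
\end{equation}
In other words, among all groups with given Sylow subgroups, does the nilpotent one have the highest commuting probability? A companion question of Kazarin and Sangroniz \cite[Problem 14.44]{kourovka} is whether $k(G)\le k(A)k(B)$ whenever $G=AB$ for subgroups $A,B$ of coprime orders.

The classical tools for such questions are the inequalities
\begin{equation}\label{eq:gallagher}
k(G)\le k(N)\,k(G/N),\qquad \frac{k(H)}{|G:H|}\le k(G)\le |G:H|\,k(H),
\end{equation}
valid for every normal subgroup $N$ and every subgroup $H$ (see Nagao \cite{nagao} and Gallagher \cite{gallagher}). They give \eqref{eq:pyber} when $G$ has a Sylow tower or at most one $P_i$ is nonabelian. They also answer the second question when one of the factors is normal or abelian. For arbitrary $G$, an observation of Robinson (see \cite{mn}) provides $p_i$-subgroups $Q_i$ such that $k(G)\le k(Q_1)\cdots k(Q_s)$. However, $Q_i$ may have many more classes than $P_i$. Induction along a normal series fails for a similar reason, since $k(P_i\cap N)\,k(P_iN/N)$ may be much larger than $k(P_i)$. As far as we know, both questions were open for soluble groups, even for groups of order $p^aq^b$.

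We settle both questions for soluble groups.

\begin{theorem}\label{sylow}
Let $G$ be a finite soluble group, and let $P_1,\dots,P_s$ be Sylow subgroups of $G$, one for each prime in $\pi(G)$. Then
$$k(G)\le k(P_1)\cdots k(P_s),$$
that is, $\Pr(G)\le\Pr(P_1)\cdots\Pr(P_s)$. Equality holds if and only if $G$ is nilpotent.
\end{theorem}

For the second question less than solubility is needed. Given a set of primes $\pi$, a finite group is $\pi$-separable if each of its chief factors is a $\pi$-group or a $\pi'$-group. Such a group has Hall $\pi$-subgroups and Hall $\pi'$-subgroups.

\begin{theorem}\label{hall}
Let $G$ be a finite $\pi$-separable group with a Hall $\pi$-subgroup $A$ and a Hall $\pi'$-subgroup $B$. Then
\begin{enumerate}
\item $k(G)\le k(A)k(B)$;
\item Equality holds if and only if $G=A\times B$.
\end{enumerate}
\end{theorem}

Although equality in Theorem \ref{sylow} forces nilpotency, the ratio of the two sides can be arbitrarily close to $1$ for groups of arbitrarily large Fitting height (see Example \ref{ex:sharp}).

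Our argument resembles that of \cite{dss} in following each prime separately: normal $p$-subgroups are factored out, while normal $p'$-subgroups are controlled through the coprime action of a Sylow $p$-subgroup on them. In \cite{dss} this leads to bounds on indices and exponents, and a bounded loss at each step is harmless. An exact inequality requires both steps to be made without loss, so we do not use the estimates of \cite{dss}. Instead, we attach one $G$-set to $\pi$ and another to $\pi'$, and carry the two sets through a normal series. The coprime step is supplied by Lemma \ref{flat}, which turns a $G$-set into a $G/V$-set without changing the number of fixed points of any subgroup of order coprime to $|V|$. In its simplest form, the resulting inequality reads as follows.

\begin{theorem}\label{orbits}
Let $G$, $A$ and $B$ be as in Theorem \ref{hall}, and let $G$ act on finite sets $X$ and $Y$. If $A$ has $a$ orbits on $X$ and $B$ has $b$ orbits on $Y$, then $G$ has at most $ab$ orbits on $X\times Y$.
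\end{theorem}

The argument also applies to several invariants other than $k(G)$.

\begin{theorem}\label{other}
For a finite group $G$, let $m(G)$ denote one of the following.
\begin{enumerate}
\item The number of conjugacy classes of homomorphisms $\Lambda\to G$, where $\Lambda$ is a fixed finitely generated nilpotent group;
\item The number of $r$-tuples of pairwise commuting elements of $G$, where $r\ge1$ is fixed;
\item The number of conjugacy classes of cyclic (respectively, abelian or nilpotent) subgroups of $G$.
\end{enumerate}
Then $m(G)\le m(A)m(B)$ under the hypotheses of Theorem \ref{hall}, and $m(G)\le m(P_1)\cdots m(P_s)$ under the hypotheses of Theorem \ref{sylow}.
\end{theorem}

We do not settle either question for all finite groups. Example \ref{ex:fail} shows that our main tool, Proposition \ref{main}, is false without $\pi$-separability. For arbitrary groups we obtain the following.

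\begin{theorem}\label{general}
Let $G$ be a finite group with soluble radical $R$, and let $P_i$ be a Sylow $p_i$-subgroup of $G$ for each $p_i\in\pi(G)$. Let $\pi$ be the set of primes dividing the order of some nonabelian composition factor of $G$. Then
\begin{enumerate}
\item $G$ has a Hall $\pi$-subgroup $A$, and $k(G)\le k(A)\prod_{p_i\notin\pi}k(P_i)$;
\item $k(G)\le |G:R|^{3/2}\,k(P_1)\cdots k(P_s)$.
\end{enumerate}
\end{theorem}

In particular, a counterexample to \eqref{eq:pyber} of least order is not $p$-soluble for any prime $p$ dividing its order. The classification of finite simple groups enters only in Theorem \ref{general} (2), through \eqref{eq:gr}.

\section{Preliminaries}

Apart from the group $\Lambda$ in Theorem \ref{other}, all groups and sets below are finite. Groups act on the right. If $X$ is a $G$-set, then $G_x$ is the stabilizer of $x\in X$, and $\orb(G,X)$ is the number of orbits. For an element or a subgroup $S$ of $G$, we write $\fix(S,X)$ for the number of points fixed by $S$. The orbit-counting lemma says that
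\begin{equation}\label{eq:count}
|G|\orb(G,X)=\sum_{g\in G}\fix(g,X).
\end{equation}

Let $K\le G$ and let $\Delta$ be a $K$-set. The induced $G$-set $\Ind_K^G\Delta$ is the disjoint union of translates $\Delta g$, one for each coset $Kg$, with $K$ acting on $\Delta$ in the given way. For $S\le G$ we have
\begin{equation}\label{eq:induced}
\fix(S,\Ind_K^G\Delta)=\sum_{g}\fix(gSg^{-1},\Delta),
\end{equation}
where $g$ runs over those elements of a right transversal of $K$ for which $gSg^{-1}\le K$.

The facts on coprime action that we need are gathered in the first lemma (see \cite[Chapter 3]{isaacs}). Part (1) is the conjugacy statement of the Schur--Zassenhaus theorem, part (2) follows from it by the Frattini argument, and part (3) is Glauberman's lemma. The usual requirement that $V$ or $E$ be soluble is automatic by the Odd Order Theorem \cite{ft}.

\begin{lemma}\label{coprime}
Let $V$ be a normal subgroup of a group $G$, and let $E$ be a subgroup of $G$ with $(|E|,|V|)=1$.
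\begin{enumerate}
\item Every complement to $V$ in $EV$ is conjugate to $E$ by an element of $V$.
\item $N_{G/V}(EV/V)=N_G(E)V/V$.
\item If $EV$ acts on a nonempty set on which $V$ is transitive, then $E$ fixes a point.
\end{enumerate}
\end{lemma}

The following consequence is also well known.

\begin{lemma}\label{classes}
Let $\alpha$ be an automorphism of a group $N$, of order coprime to $|N|$. If $\alpha$ leaves every conjugacy class of $N$ invariant, then $\alpha=1$.
\end{lemma}

\begin{proof}
By Lemma \ref{coprime} (3), every class meets $C_N(\alpha)$. A finite group is not the union of the conjugates of a proper subgroup, so $C_N(\alpha)=N$.
\end{proof}

We now come to the lemma on which the paper rests. Its model is an affine group with translation subgroup $V$. A subgroup $S$ fixes either no points or exactly $|C_V(S)|$ points of the affine space, and the second possibility occurs whenever $(|S|,|V|)=1$. Thus we may replace the affine action by the linear one, in which $V$ acts trivially. The lemma shows that every action admits such a replacement.

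\begin{lemma}\label{flat}
Let $V$ be a normal subgroup of a group $G$, and let $X$ be a $G$-set. Then there is a $G$-set $X^\flat$, on which $V$ acts trivially, such that
$$\fix(S,X)\le\fix(S,X^\flat)$$
for every subgroup $S\le G$, with equality whenever $(|S|,|V|)=1$.
\end{lemma}

\begin{proof}
We use induction on $|V|$, for all $G$ and $X$ at once. Fixed points are additive over disjoint unions, so we may assume that $G$ is transitive on $X$. Choose $x\in X$ and put $K=G_x$ and $W=K\cap V$. If $W=V$, then $V$ acts trivially on $X$ and we take $X^\flat=X$. This covers the case $V=1$.

Suppose that $W<V$, and let $\Delta=xV$ be the $V$-orbit of $x$. The setwise stabilizer of $\Delta$ is $KV$, and $X\cong\Ind_{KV}^G\Delta$. Apply the induction hypothesis to the group $K$, its normal subgroup $W$ and the $K$-set $\Delta$. We obtain a $K$-set $\Delta^\flat$ on which $W$ acts trivially. Let $KV$ act on $\Delta^\flat$ through the natural isomorphism $KV/V\cong K/W$, and set
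$$X^\flat=\Ind_{KV}^G\Delta^\flat .$$
Since $V$ is normal in $G$ and acts trivially on $\Delta^\flat$, it acts trivially on $X^\flat$. By \eqref{eq:induced}, it remains to show that $\fix(S,\Delta)\le\fix(S,\Delta^\flat)$ for every $S\le KV$, with equality if $(|S|,|V|)=1$.

If $S$ has no fixed point in $\Delta$, the inequality is clear. By Lemma \ref{coprime} (3), this case does not arise when $(|S|,|V|)=1$. So suppose that $S$ fixes $xv$, where $v\in V$. Then $S_0=vSv^{-1}$ lies in $K$. Since $S$ and $S_0$ are conjugate in $KV$, we get
$$\fix(S,\Delta)=\fix(S_0,\Delta)\le\fix(S_0,\Delta^\flat)=\fix(S,\Delta^\flat).$$
If $(|S|,|V|)=1$, then $(|S_0|,|W|)=1$, and equality holds by the choice of $\Delta^\flat$.
\end{proof}

\section{Theorems \ref{sylow} and \ref{hall}}

Let $\pi$ be a set of primes. A \emph{$\pi$-marked $G$-set} is a $G$-set $X$ in which each point $x$ is assigned a $\pi$-subgroup $D(x)$ of $G$, called its \emph{mark}, in such a way that $D(xg)=D(x)^g$ for all $g\in G$. For a subgroup $H\le G$ put
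$$X[H]=\{x\in X\mid D(x)=H\},$$
which is an $N_G(H)$-set, possibly empty, and
$$\nu_H(X)=\orb\bigl(H,\{x\in X\mid D(x)\le H\}\bigr).$$
If $X$ is $\pi$-marked and $Y$ is $\pi'$-marked, we consider the $G$-set
$$X*Y=\{(x,y)\in X\times Y\mid D(x)\le G_y\ \text{and}\ D(y)\le G_x\}.$$
The example to keep in mind is that of the sets of $\pi$-elements and $\pi'$-elements of $G$ under conjugation, each element being marked by the subgroup it generates. In that case $X*Y$ consists of the commuting pairs.

In the next two lemmas $G$ is a group with a Hall $\pi$-subgroup $A$ and a Hall $\pi'$-subgroup $B$, and $V$ is a normal $\pi$-subgroup of $G$. Bars over elements and subgroups denote images in $\bar G=G/V$. Note that $V\le A$ and $V\cap B=1$. Further, $X$ is a $\pi$-marked $G$-set and $Y$ is a $\pi'$-marked $G$-set.

The two sets are passed to $\bar G$ in different ways. We let $X/V$ be the set of $V$-orbits on $X$, and mark the orbit $xV$ by $\overline{D(x)}$. This is a $\pi$-marked $\bar G$-set. As $V\le A$, we have
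\begin{equation}\label{eq:nuX}
\nu_{\bar A}(X/V)=\nu_A(X).
\end{equation}
On the other side, call a $\pi'$-marked $\bar G$-set $Z$ a \emph{reduction of $Y$ modulo $V$} if
\begin{equation}\label{eq:red}
\fix(S,Y[E])\le\fix(\bar S,Z[\bar E])
\end{equation}
for every $\pi'$-subgroup $E\le G$ and every subgroup $S\le N_G(E)$, with equality whenever $S$ is a $\pi'$-group.

\begin{lemma}\label{reduction}
The set $Y$ has a reduction modulo $V$. Every such reduction $Z$ satisfies $\nu_{\bar B}(Z)=\nu_B(Y)$.
\end{lemma}

\begin{proof}
Let $E_1,\dots,E_t$ represent the conjugacy classes of $\pi'$-subgroups of $G$, and put $N_i=N_G(E_i)$. By Lemma \ref{coprime} (1) and (2), the subgroups $\bar E_i$ are pairwise nonconjugate in $\bar G$, and $N_{\bar G}(\bar E_i)=\bar N_i$. Apply Lemma \ref{flat} to the group $N_i$, its normal subgroup $N_i\cap V$ and the set $Y[E_i]$. This gives an $\bar N_i$-set $\Delta_i=Y[E_i]^\flat$.

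Let $Z$ be the disjoint union of the sets $\Ind_{\bar N_i}^{\bar G}\Delta_i$, and mark each point of the translate $\Delta_i\bar g$ by $\bar E_i^{\bar g}$. Then $Z$ is a $\pi'$-marked $\bar G$-set, and the above properties of the $\bar E_i$ show that $Z[\bar E_i]=\Delta_i$. Therefore \eqref{eq:red} holds for $E=E_i$, with equality if $S$ is a $\pi'$-group. Neither side of \eqref{eq:red} changes when $E$ and $S$ are conjugated by the same element of $G$, so $Z$ is a reduction.

Now let $Z$ be any reduction of $Y$. An element fixing $y\in Y$ normalizes $D(y)$. Hence \eqref{eq:count} gives
$$|B|\,\nu_B(Y)=\sum_{E\le B}\ \sum_{b\in N_B(E)}\fix(b,Y[E]).$$
The same formula holds for $\bar B$ and $Z$. The natural map $B\to\bar B$ is an isomorphism, and by the equality case of \eqref{eq:red} the two sums agree term by term.
\end{proof}

Thus, passing to $\bar G$ changes neither $\nu_A(X)$ nor $\nu_B(Y)$. We next show that it cannot decrease the number of orbits on $X*Y$.

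\begin{lemma}\label{step}
If $Z$ is a reduction of $Y$ modulo $V$, then
$$\orb(G,X*Y)\le\orb(\bar G,(X/V)*Z).$$
The inequality is strict if $G$ fixes a point of $X[1]$ and $V$ acts nontrivially on $Y[1]$.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the set of triples $(x,E,g)$ such that $x\in X$, $E$ is a $\pi'$-subgroup of $G_x$, $g\in G_x$, and $\langle D(x),g\rangle$ normalizes $E$. Give such a triple the weight
$$w(x,E,g)=\fix(\langle D(x),g\rangle,Y[E]).$$
If $g$ fixes a pair $(x,y)\in X*Y$, then $\langle D(x),g\rangle$ fixes $y$ and so normalizes $D(y)$. Hence $(x,D(y),g)\in\mathcal T$. Conversely, for $(x,E,g)\in\mathcal T$ there are exactly $w(x,E,g)$ points $y\in Y[E]$ such that $(x,y)$ lies in $X*Y$ and is fixed by $g$. By \eqref{eq:count},
$$|G|\orb(G,X*Y)=\sum_{\tau\in\mathcal T}w(\tau).$$
Define $\mathcal T_1$ and $w_1$ in the same way for $\bar G$, $X/V$ and $Z$. There is a map $f\colon\mathcal T\to\mathcal T_1$ given by
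$$f(x,E,g)=(xV,\bar E,\bar g),$$
and \eqref{eq:red} says that $w(\tau)\le w_1(f(\tau))$ for every $\tau\in\mathcal T$.

We claim that every fibre of $f$ has at most $|V|$ elements. Consider the triples $(x,E,g)$ in a given fibre. The point $x$ lies in a prescribed $V$-orbit, so there are at most $|V:V_x|$ choices for it. Fix $x$, and suppose that $E$ and $E'$ both occur with $x$. Then $EV=E'V$, and both subgroups lie in $G_x$. Therefore
$$EV_x=EV\cap G_x=E'V\cap G_x=E'V_x.$$
By Lemma \ref{coprime} (1), $E$ and $E'$ are conjugate under $V_x$. So there are at most $|V_x:N_{V_x}(E)|$ choices for $E$. Once $x$ and $E$ are fixed, the element $g$ lies in $G_x\cap N_G(E)$ and in a prescribed coset of $V$. This leaves at most $|N_{V_x}(E)|$ choices for $g$. The product of the three bounds is $|V|$, as claimed.

Since all weights are nonnegative, it follows that
\begin{align*}
|G|\orb(G,X*Y)&\le\sum_{\tau\in\mathcal T}w_1(f(\tau))\le|V|\sum_{\tau_1\in\mathcal T_1}w_1(\tau_1)\\
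&=|V|\,|\bar G|\orb(\bar G,(X/V)*Z).
\end{align*}
This is the required inequality.

Finally, suppose that $G$ fixes $x\in X[1]$ and that $v\in V$ moves a point of $Y[1]$. Then $\tau=(x,1,v)$ belongs to $\mathcal T$, and
$$w(\tau)=\fix(v,Y[1])<|Y[1]|=|Z[1]|=w_1(f(\tau)).$$
Hence the inequality is strict.
\end{proof}

Of course, both lemmas remain valid with $\pi$ and $\pi'$ interchanged. All our theorems will be deduced from them and from the following proposition.

\begin{proposition}\label{main}
Let $G$ be a $\pi$-separable group with a Hall $\pi$-subgroup $A$ and a Hall $\pi'$-subgroup $B$. If $X$ is a $\pi$-marked $G$-set and $Y$ is a $\pi'$-marked $G$-set, then
$$\orb(G,X*Y)\le\nu_A(X)\,\nu_B(Y).$$
\end{proposition}

\begin{proof}
We use induction on $|G|$. If $G=1$, both sides equal $|X||Y|$. Otherwise let $V$ be a minimal normal subgroup of $G$. By symmetry we may assume that $V$ is a $\pi$-group. The quotient $\bar G=G/V$ is $\pi$-separable, with Hall subgroups $\bar A$ and $\bar B$. Let $Z$ be a reduction of $Y$ modulo $V$. Lemma \ref{step} and the induction hypothesis give
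$$\orb(G,X*Y)\le\orb(\bar G,(X/V)*Z)\le\nu_{\bar A}(X/V)\,\nu_{\bar B}(Z).$$
By \eqref{eq:nuX} and Lemma \ref{reduction}, the last product equals $\nu_A(X)\,\nu_B(Y)$.
\end{proof}

We can now deal with conjugacy classes.

\begin{proof}[Proof of Theorem \ref{hall}]
Part (1). Let $X$ and $Y$ be the sets of $\pi$-elements and $\pi'$-elements of $G$, respectively. Let $G$ act by conjugation, and mark each element by the subgroup it generates. Every element of $G$ is in exactly one way a product of a $\pi$-element and a $\pi'$-element that commute. So the map $(x,y)\mapsto xy$ is an isomorphism of $G$-sets from $X*Y$ onto $G$, and $\orb(G,X*Y)=k(G)$. Since $\nu_A(X)=k(A)$ and $\nu_B(Y)=k(B)$, the result follows from Proposition \ref{main}.

\medskip
Part (2). Equality clearly holds if $G=A\times B$. Assume that $G\ne A\times B$; we must show that $k(G)<k(A)k(B)$. Put $M=O_\pi(G)$ and $N=O_{\pi'}(G)$. Then $MN\ne G$, and we choose a minimal normal subgroup $L/MN$ of $G/MN$. By symmetry we may assume that it is a $\pi$-group.

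We first observe that $L$ moves some conjugacy class of $N$. Otherwise, by Lemma \ref{classes}, the Hall $\pi$-subgroup $A\cap L$ of $L$ centralizes $N$. Since $L/N$ is a $\pi$-group, this gives $L=(A\cap L)\times N$. Then $A\cap L=O_\pi(L)\le M$ and $L=MN$, a contradiction.

Let $X$ and $Y$ be as in Part (1). We apply Lemma \ref{step} three times.

First factor out $M$. Put $X_1=X/M$, and let $Y_1$ be the set of $\pi'$-elements of $G/M$, marked as in Part (1). For a $\pi'$-subgroup $E$ of $G$, the set $Y[E]$ consists of the elements that generate $E$. The isomorphism $E\to EM/M$ maps it bijectively onto $Y_1[EM/M]$ and commutes with the action of $N_G(E)$. Thus $Y_1$ is a reduction of $Y$ modulo $M$. Note that the orbit of the identity element is a point of $X_1[1]$ fixed by $G/M$.

Next factor out the normal $\pi'$-subgroup $MN/M$ of $G/M$. Let $Y_2$ be the set of its orbits on $Y_1$, and let $X_2$ be a reduction of $X_1$ modulo $MN/M$. Then $Y_2[1]$ is the set of conjugacy classes of $MN/M\cong N$, so $L/MN$ acts nontrivially on it. Moreover, \eqref{eq:red} with $E=1$ and $S=G/M$ shows that $G/MN$ fixes a point of $X_2[1]$.

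Finally factor out $L/MN$, obtaining marked $G/L$-sets $X_3$ and $Y_3$. We have just checked that the inequality of Lemma \ref{step} is strict at this step. Therefore
\begin{align*}
k(G)&\le\orb(G/M,X_1*Y_1)\le\orb(G/MN,X_2*Y_2)\\
&<\orb(G/L,X_3*Y_3)\le\nu_{AL/L}(X_3)\,\nu_{BL/L}(Y_3),
\end{align*}
where the last inequality is Proposition \ref{main}. By \eqref{eq:nuX} and Lemma \ref{reduction}, the last product equals $k(A)k(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sylow}]
We use induction on $s$, the case $s\le1$ being trivial. Let $B$ be a Hall $p_1'$-subgroup of the soluble group $G$. Its Sylow subgroups are isomorphic to $P_2,\dots,P_s$. By Theorem \ref{hall} and the induction hypothesis,
$$k(G)\le k(P_1)k(B)\le k(P_1)k(P_2)\cdots k(P_s).$$
Equality holds throughout if and only if $G=P_1\times B$ and $B$ is nilpotent, that is, if and only if $G$ is nilpotent.
\end{proof}

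The next example shows that no lower bound on the Fitting height allows us to improve Theorem \ref{sylow} by a constant factor.

\begin{example}\label{ex:sharp}{\rm
Fix a nontrivial soluble group $H$. For $p\in\pi(H)$ let $U_p$ be the direct sum of $n$ copies of the regular module $\mathbb F_pH$. Put $U=\prod_pU_p$ and $G=U\rtimes H$. If $g\in G\setminus U$, then $|C_U(g)|\le2^{-n}|U|$, and so $|C_G(g)|\le2^{-n}|G|$. Counting commuting pairs, we obtain
$$|U|^2\le|G|\,k(G)\le|U|^2\bigl(1+2^{1-n}|H|^2\bigr).$$
The same bounds hold with $U_p$ in place of $U$ and a Sylow $p$-subgroup of $G$ in place of $G$. Since $|U|=\prod_p|U_p|$ and $|G|=\prod_i|P_i|$, it follows that
$$\frac{k(G)}{k(P_1)\cdots k(P_s)}\longrightarrow1\quad\text{as }n\to\infty.$$
On the other hand, every one of these groups has $H$ as a quotient.}
\end{example}

\section{Theorems \ref{orbits} and \ref{other}}

Both results are obtained from Proposition \ref{main} by choosing other marked sets.

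\begin{proof}[Proof of Theorem \ref{orbits}]
Mark every point of $X$ and $Y$ by the trivial subgroup. Then $X*Y=X\times Y$, while $\nu_A(X)=a$ and $\nu_B(Y)=b$. Now apply Proposition \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{other}]
It suffices to prove that $m(G)\le m(A)m(B)$. The statement for soluble groups then follows by induction on $s$, as in the proof of Theorem \ref{sylow}.

\medskip
Part (1). Let $X$ and $Y$ be the sets of homomorphisms $\Lambda\to G$ whose images are $\pi$-groups and $\pi'$-groups, respectively. These sets are finite because $\Lambda$ is finitely generated. Let $G$ act by conjugation, and mark each homomorphism by its image. Then $\nu_A(X)=m(A)$ and $\nu_B(Y)=m(B)$.

The image of a homomorphism $\rho\colon\Lambda\to G$ is nilpotent, so it is the direct product of a $\pi$-group and a $\pi'$-group. Composing $\rho$ with the two projections, we obtain $\rho_\pi\in X$ and $\rho_{\pi'}\in Y$. Their images commute, and so $(\rho_\pi,\rho_{\pi'})\in X*Y$. The map $\rho\mapsto(\rho_\pi,\rho_{\pi'})$ is injective and commutes with the action of $G$. Hence $m(G)\le\orb(G,X*Y)$, and Proposition \ref{main} applies.

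\medskip
Part (2). By \eqref{eq:count}, the number of commuting $r$-tuples in $G$ is $|G|$ times the number of conjugacy classes of homomorphisms $\mathbb Z^{r-1}\to G$. Since $|G|=|A||B|$, the result follows from Part (1).

\medskip
Part (3). Let $X$ and $Y$ be the sets of $\pi$-subgroups and $\pi'$-subgroups of the given kind, acted on by conjugation, each subgroup being its own mark. Again $\nu_A(X)=m(A)$ and $\nu_B(Y)=m(B)$. A cyclic, abelian or nilpotent subgroup $H$ is the direct product of $O_\pi(H)$ and $O_{\pi'}(H)$, and both factors are of the same kind as $H$. Thus $H\mapsto(O_\pi(H),O_{\pi'}(H))$ is an injective map of $G$-sets into $X*Y$, and we conclude as in Part (1).
\end{proof}

\section{Theorem \ref{general}}

\begin{proof}[Proof of Theorem \ref{general}]
Part (1). By the choice of $\pi$, every nonabelian chief factor of $G$ is a $\pi$-group. Hence $G$ is $\pi$-separable. Let $A$ be a Hall $\pi$-subgroup and $B$ a Hall $\pi'$-subgroup. Intersecting $B$ with a chief series of $G$ gives a series with abelian factors, so $B$ is soluble. Now apply Theorem \ref{hall} to $G$ and Theorem \ref{sylow} to $B$.

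\medskip
Part (2). Each $P_i\cap R$ is a Sylow subgroup of $R$, possibly trivial. By Theorem \ref{sylow} and \eqref{eq:gallagher},
$$k(R)\le\prod_ik(P_i\cap R)\le\prod_i|P_i:P_i\cap R|\,k(P_i)=|G:R|\prod_ik(P_i).$$
Since $F(G/R)=1$, the bound \eqref{eq:gr} gives $k(G/R)\le|G:R|^{1/2}$. The result follows from the inequality $k(G)\le k(R)k(G/R)$.
\end{proof}

We end by showing that the existence of the Hall subgroups $A$ and $B$ is not enough for Proposition \ref{main}.

\begin{example}\label{ex:fail}{\rm
Let $G=PSL_2(11)$ and $\pi=\{2,3\}$. Then $G=AB$, where $A\cong A_4$ and $B$ is a Frobenius group of order $55$. The group $G$ also has a dihedral subgroup $H$ of order $12$. Let $X$ be the set of $\pi$-elements of $G$, marked as in the proof of Theorem \ref{hall}, and let $Y$ be the set of right cosets of $H$, with trivial marks.

The orbits of $G$ on $X*Y$ correspond to the conjugacy classes of $H$, so $\orb(G,X*Y)=6$. However, $\nu_A(X)=k(A_4)=4$, and $\nu_B(Y)=1$ because $G=HB$. This does not answer the question of Kazarin and Sangroniz, since $k(G)=8$ and $k(A)k(B)=28$. It shows that a positive answer for all finite groups would have to use more about conjugation actions than their structure as marked sets.}
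\end{example}

\end{document}
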